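\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\sH}{\mathfrak H}
\newcommand{\sh}{\mathfrak h}
\newcommand{\sL}{\mathfrak L}
\newcommand{\dR}{\mathbb R}
\newcommand{\dT}{\mathbb T}
\newcommand{\dZ}{\mathbb Z}

\title{A short proof of the Landauer-B\"uttiker formula\\
for trace class scattering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Landauer-B\"uttiker formula of Cornean,
Neidhardt, Wilhelm and Zagrebnov for unitary operators with trace class
difference, and hence for self-adjoint operators with trace class
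resolvent difference. The trace defining the current is evaluated in a
Fourier basis, where it telescopes. No stationary scattering theory is
used, and the assumption that the coupled operator has no singular
continuous spectrum turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Several identities of scattering theory express a trace built from a
perturbation as an integral involving the scattering matrix. The best
known one combines the trace formula of Lifshits and Krein with the
Birman-Krein formula \cite{BK}. The Landauer-B\"uttiker formula
\cite{L,BILP} is an identity of the same kind. It concerns independent
particles moving between leads through a sample, and it says that the
steady current is determined by the initial occupation of the leads and
by the scattering matrix.

The formula was derived in linear response by Cornean, Jensen and
Moldoveanu \cite{CJM}, and for non-equilibrium steady states by
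Aschbacher, Jak\v si\'c, Pautrat and Pillet \cite{AJPP} and by Nenciu
\cite{N}. The Hamiltonians in these works are semibounded. Cornean,
Neidhardt, Wilhelm and Zagrebnov \cite{CNWZ} removed this restriction by
passing to Cayley transforms. They consider unitary operators $U$ and
$U_0$ such that $V=U-U_0$ is trace class, with wave operators
$\Omega_\pm$ and scattering matrix $S(\zeta)$, together with a state
$\rho$ and a charge $Q$ which commute with $U_0$. Their main result
\cite[Theorem 3.7]{CNWZ} is that, if $\sigma_{sc}(U)=\emptyset$, the
current
\begin{equation}\label{eq:J}
J:=-\tfrac12\tr\bigl(\Omega_-\rho\,U_0^*\Omega_-^*[V,Q]\bigr)
\end{equation}
is given by
\begin{equation}\label{eq:LB}
J=\frac1{4\pi}\int_\dT\tr\Bigl\{\rho_{ac}(\zeta)
\bigl(Q_{ac}(\zeta)-S(\zeta)^*Q_{ac}(\zeta)S(\zeta)\bigr)\Bigr\}\,d\nu(\zeta).
\end{equation}
Here $\rho_{ac}(\zeta)$ and $Q_{ac}(\zeta)$ are the fibers of $\rho$ and
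$Q$ in a spectral representation of the absolutely continuous part of
$U_0$.

The proof in \cite{CNWZ} has three stages. First, the singular subspace
of $U_0$ is eliminated by approximation theorems of Weyl-von Neumann
type. Second, a stationary representation of $S(\zeta)$ is derived from
boundary values of the resolvent. Third, $\Omega_-$ is replaced by Abel
means, the current is written in terms of integral kernels, and the limit
is taken with the help of Egorov's theorem and the Poisson kernel.

Our purpose is to prove \eqref{eq:LB} without any of these stages. With
$A=\Omega_-^*Q\Omega_-$ the current is
$\frac12\tr(\rho(U_0^*AU_0-A))$. In a spectral representation, $U_0$
shifts the index $n$ of the Fourier basis $\zeta^ne_j$. In this basis the
sum over $n$ in the trace therefore telescopes. By the definition of the
wave operators its two ends are $Q_{ac}$ and $S^*Q_{ac}S$, and the
remaining sum over $j$ is the fiber trace in \eqref{eq:LB}.

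\medskip\noindent
Some comments on the result and on its sources are in order.
\begin{itemize}
\item Theorem \ref{thm:U} gives \eqref{eq:LB} with no condition on
$\sigma_{sc}(U)$. From scattering theory it uses only the existence and
completeness of $\Omega_\pm$, which already underlie the definition of
$J$ and of the unitary matrices $S(\zeta)$. The existence of the fiber
traces and their integrability come out of the proof.

\item The derivations in \cite{AJPP,N} are also stationary. That of
\cite{N} is brief, but it is presented at a formal level, for couplings
of finite rank, and it starts from the Lippmann-Schwinger equation. In
discrete time, a formula of the same type is computed for a model of
fermionic walkers in \cite{AJR}.

\item The closest predecessor of our argument is the time-dependent proof
of Ben S\^aad and Pillet \cite[Section 6]{BP}, which builds on
\cite{AEGSS}. We owe to it the idea of accumulating the current over the
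whole scattering process. That proof is set in a geometric framework and
relies on Mourre theory and propagation estimates, which are not
available for a general trace class pair.

\item Lemma \ref{lem:trace} is a variant of a classical fact: summing a
trace class operator over the free evolution produces the diagonal of its
kernel, and the diagonal determines the trace. See \cite{JSM}, where this
is used for the time delay, and \cite[Section 7.5]{Y}. Limits like those
in the lemma are the symbols of Carey and Pincus \cite{CP}, and for a
projection $Q$ the trace of $U^*QU-Q$ is Kitaev's flow
\cite[Appendix C.1]{K}. Our contribution is to notice that such a lemma
gives \eqref{eq:LB} at once and in full generality, and that it can be
proved in a few lines without constructing a kernel or its diagonal.
\end{itemize}

Section \ref{sec:2} fixes the setting. Section \ref{sec:U} contains the
proof of \eqref{eq:LB}, and Section \ref{sec:H} transfers the formula to
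self-adjoint operators. Section \ref{sec:ex} gives an example. The
standard facts on spectral representations that we use are stated in
Appendix \ref{app}.

\medskip\noindent
{\bf Notation:} Hilbert spaces are separable, and scalar products are
linear in the first argument. The trace class is $\sL_1$, and
$\|T\|_1:=\tr|T|\in[0,\infty]$. The measure $\nu$ is arc length on the
unit circle $\dT$, so $\nu(\dT)=2\pi$.

\section{Steady states and currents}\label{sec:2}

A pair $\{U,U_0\}$ of unitary operators on $\sH$ is an
\emph{$\sL_1$-scattering system} if $V:=U-U_0\in\sL_1$. The same name is
used for a pair $\{H,H_0\}$ of self-adjoint operators with
$(H+i)^{-1}-(H_0+i)^{-1}\in\sL_1$. We write $\sH_0^{ac}$ for the
absolutely continuous subspace of $U_0$ or $H_0$. The following result is
classical, see \cite{BK} and \cite[Chapter 6]{Y}. Part (ii), a case of
the invariance principle, is needed only in Section \ref{sec:H}.

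\begin{proposition}\label{prop:BK}
{\rm (i)} For an $\sL_1$-scattering system $\{U,U_0\}$ the limits
\[
\Omega_\pm f:=\lim_{n\to\pm\infty}U^nU_0^{-n}f,\qquad f\in\sH_0^{ac},
\]
exist, and $\ran\Omega_+=\ran\Omega_-$ is the absolutely continuous
subspace of $U$.

{\rm (ii)} For an $\sL_1$-scattering system $\{H,H_0\}$ the limits
$W_\pm f:=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}f$, $f\in\sH_0^{ac}$,
exist. They coincide with the limits $\Omega_\pm f$ for the Cayley
transforms $U=(i-H)(i+H)^{-1}$ and $U_0=(i-H_0)(i+H_0)^{-1}$.
\end{proposition}

We regard $\Omega_\pm$ as isometries from $\sH_0^{ac}$ into $\sH$, and we
put $M:=U_0\upharpoonright\sH_0^{ac}$ and $S:=\Omega_+^*\Omega_-$. The
definition of $\Omega_\pm$ and the equality of their ranges give
\begin{equation}\label{eq:int}
U^n\Omega_\pm=\Omega_\pm M^n\quad(n\in\dZ),\qquad \Omega_-=\Omega_+S.
\end{equation}
The operator $S$ is unitary on $\sH_0^{ac}$ and commutes with $M$.

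A \emph{charge} $Q$ is a bounded self-adjoint operator with $QU_0=U_0Q$.
A \emph{density operator}, or steady state, is a bounded operator
$\rho\ge0$ with $\rho U_0=U_0\rho$. Both are reduced by $\sH_0^{ac}$, and
$Q_{ac}$ and $\rho_{ac}$ denote their restrictions to this subspace. The
current is defined by \eqref{eq:J}. We refer to \cite{AJPP} and
\cite[Section 2]{CNWZ} for its interpretation as a long time average.
Since $[V,Q]=[U,Q]$, we have
\[
U^*QU-Q=-U^*[V,Q]\in\sL_1 .
\]
Moreover $U_0^*\Omega_-^*=\Omega_-^*U^*$ by \eqref{eq:int}. Cyclicity of
the trace now turns \eqref{eq:J} into
\begin{equation}\label{eq:J2}
J=\tfrac12\tr\bigl(\rho_{ac}\,\Omega_-^*(U^*QU-Q)\,\Omega_-\bigr).
\end{equation}

\section{Landauer-B\"uttiker formula}

\subsection{Unitary operators}\label{sec:U}

Using any spectral representation, we identify $\sH_0^{ac}$ with a direct
integral $L^2(\dT,d\nu,\sh(\zeta))\subseteq L^2(\dT,d\nu,\sh)$ and $M$
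with multiplication by $\zeta$, cf.\ Appendix \ref{app}. The fibers of a
bounded operator $X$ commuting with $M$ are written $X(\zeta)$.

\begin{lemma}\label{lem:trace}
Let $A$ be a bounded operator on $\sH_0^{ac}$ and put
$A_n:=M^{-n}AM^n$. Suppose that $B:=A_1-A_0$ is trace class and that
$A_n$ has weak limits $A_{\pm\infty}$ as $n\to\pm\infty$. Then
$D:=A_{+\infty}-A_{-\infty}$ commutes with $M$,
\begin{equation}\label{eq:bound}
\int_\dT\|D(\zeta)\|_1\,d\nu(\zeta)\le2\pi\|B\|_1,
\end{equation}
and for every bounded operator $X$ commuting with $M$
\begin{equation}\label{eq:trace}
\tr(XB)=\frac1{2\pi}\int_\dT\tr\bigl(X(\zeta)D(\zeta)\bigr)\,d\nu(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Since $M^{-1}A_nM=A_{n+1}$, both limits commute with $M$. Extending $A$
and $X$ by zero to $L^2(\dT,d\nu,\sh)$ affects neither the hypotheses nor
the conclusions, so we may assume that $\sh(\zeta)=\sh$.

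Let $\{e_j\}$ be an orthonormal basis of $\sh$, and regard each $e_j$ as
a constant function on $\dT$. The functions $(2\pi)^{-1/2}M^ne_j$,
$n\in\dZ$, form an orthonormal basis of $L^2(\dT,d\nu,\sh)$. The series
for $\tr(XB)$ in this basis converges absolutely, so we may sum over $n$
first. As $M^{-n}XBM^n=X(A_{n+1}-A_n)$, this sum telescopes:
\begin{equation}\label{eq:tel}
\begin{split}
2\pi\tr(XB)&=\sum_j\sum_{n\in\dZ}\bigl(X(A_{n+1}-A_n)e_j,e_j\bigr)\\
&=\sum_j(XDe_j,e_j)
=\sum_j\int_\dT\bigl(X(\zeta)D(\zeta)e_j,e_j\bigr)_{\sh}\,d\nu(\zeta).
\end{split}
\end{equation}

It remains to interchange the last sum with the integral. Let $D=G|D|$ be
the polar decomposition. By its uniqueness, $G$ and $|D|$ commute with
the unitary operator $M$, and hence so does $G^*$. For $X=G^*$ we have
$X(\zeta)D(\zeta)=|D(\zeta)|\ge0$ a.e., so \eqref{eq:tel} and monotone
convergence give
\[
\int_\dT\|D(\zeta)\|_1\,d\nu(\zeta)=2\pi\tr(G^*B)\le2\pi\|B\|_1 .
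\]
This is \eqref{eq:bound}. For general $X$ we now have the integrable
bound
$\sum_j|(X(\zeta)D(\zeta)e_j,e_j)_{\sh}|\le\|X\|\,\|D(\zeta)\|_1$, and
Fubini's theorem turns \eqref{eq:tel} into \eqref{eq:trace}.
\end{proof}

\begin{theorem}\label{thm:U}
Formula \eqref{eq:LB} holds for every $\sL_1$-scattering system
$\{U,U_0\}$, every charge $Q$ and every density operator $\rho$. The
operator under the trace is trace class for a.e.\ $\zeta$, and its trace
norm is integrable.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:trace} to $A:=\Omega_-^*Q\Omega_-$. By
\eqref{eq:int} we have $A_n=\Omega_-^*U^{-n}QU^n\Omega_-$. Thus
$B=\Omega_-^*(U^*QU-Q)\Omega_-$ is trace class, and
$J=\frac12\tr(\rho_{ac}B)$ by \eqref{eq:J2}.

For $f\in\sH_0^{ac}$ put $f_n:=U_0^{-n}U^n\Omega_-f$. The definition of
$\Omega_\pm$ and the identity $\Omega_-=\Omega_+S$ give
\begin{align*}
\|f_n-f\|&=\|\Omega_-f-U^{-n}U_0^nf\|\longrightarrow0,
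&&n\to+\infty,\\
\|f_n-Sf\|&=\|\Omega_+Sf-U^{-n}U_0^nSf\|\longrightarrow0,
&&n\to-\infty.
\end{align*}
Since $Q$ commutes with $U_0$, we have $(A_nf,g)=(Qf_n,g_n)$ for all
$f,g\in\sH_0^{ac}$. Hence the weak limits exist and are
\[
A_{+\infty}=Q_{ac},\qquad A_{-\infty}=S^*Q_{ac}S .
\]
The theorem follows from \eqref{eq:bound} and from \eqref{eq:trace} with
$X=\rho_{ac}$.
\end{proof}

The right-hand side of \eqref{eq:LB} depends on $Q$ only through
$Q_{ac}$. Hence $J$ does not change when $Q$ is replaced by the charge
$Q_{ac}\oplus0$: the singular subspace of $U_0$ carries no current. This
is \cite[Proposition 3.5]{CNWZ}, which is now a consequence of the
formula and not a step in its proof. The second form of the formula
\cite[Corollary 3.8]{CNWZ} follows from the same lemma.

\begin{corollary}\label{cor:second}
In the situation of Theorem \ref{thm:U},
\begin{equation}\label{eq:LB2}
J=\frac1{4\pi}\int_\dT\tr\Bigl\{\bigl(\rho_{ac}(\zeta)
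-S(\zeta)\rho_{ac}(\zeta)S(\zeta)^*\bigr)Q_{ac}(\zeta)\Bigr\}\,d\nu(\zeta).
\end{equation}
In particular, $J=0$ if $\rho$ is a function of $U_0$.
\end{corollary}

\begin{proof}
Take $A:=\Omega_+^*\upharpoonright\sH_0^{ac}$ in Lemma \ref{lem:trace}.
On $\sH_0^{ac}$ we have $A_n=\Omega_+^*U^{-n}U_0^n$. Therefore
$B=-\Omega_+^*U^*V\upharpoonright\sH_0^{ac}$ is trace class,
$A_{+\infty}=S$ and $A_{-\infty}=I$. By \eqref{eq:bound}, $S(\zeta)-I$ is
trace class a.e. The operators under the traces in \eqref{eq:LB} and
\eqref{eq:LB2} differ by the commutator
\[
\bigl[S(\zeta)-I,\;\rho_{ac}(\zeta)S(\zeta)^*Q_{ac}(\zeta)\bigr],
\]
which is thus trace class with trace zero. This proves \eqref{eq:LB2}. If
$\rho$ is a function of $U_0$, then $\rho_{ac}(\zeta)$ is a scalar and
the integrand in \eqref{eq:LB2} vanishes.
\end{proof}

\subsection{Self-adjoint operators}\label{sec:H}

Let $\{H,H_0\}$ be an $\sL_1$-scattering system, not necessarily
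semibounded. Charges and density operators are now required to commute
with $H_0$. If $\tilde\rho:=(I+H_0^2)\rho$ is bounded, the current is
defined in \cite{CNWZ} by
\[
J':=-i\tr\bigl(W_-\tilde\rho\,W_-^*K\bigr),\qquad
K:=(H-i)^{-1}[H,Q](H+i)^{-1}.
\]
The commutator is understood as a form on the domain of $H$. With
$R:=(H+i)^{-1}$ and $HR=I-iR$, this means that
\begin{equation}\label{eq:K}
K=(HR)^*QR-R^*Q(HR)=QR-R^*Q+2iR^*QR .
\end{equation}
The next theorem is \cite[Theorem 3.9]{CNWZ} without the assumption
$\sigma_{sc}(H)=\emptyset$. The reduction to the unitary case is the one
used there.

\begin{theorem}\label{thm:H}
Suppose that $\{H,H_0\}$ is an $\sL_1$-scattering system, $Q$ a charge
and $\rho$ a density operator with $(I+H_0^2)\rho$ bounded. Then, in any
spectral representation of the absolutely continuous part of $H_0$,
\begin{equation}\label{eq:LBH}
J'=\frac1{2\pi}\int_\dR\tr\Bigl\{\rho_{ac}(\lambda)
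\bigl(Q_{ac}(\lambda)-S(\lambda)^*Q_{ac}(\lambda)S(\lambda)\bigr)\Bigr\}\,d\lambda,
\end{equation}
where $S(\lambda)$ are the fibers of $W_+^*W_-$. The integral converges
absolutely.
\end{theorem}

\begin{proof}
The Cayley transforms $U=2iR-I$ and $U_0=2i(H_0+i)^{-1}-I$ form an
$\sL_1$-scattering system, and $\Omega_\pm=W_\pm$ by Proposition
\ref{prop:BK}(ii). By \eqref{eq:K},
\[
U^*QU-Q=2iR^*Q-2iQR+4R^*QR=-2iK .
\]
Hence $K\in\sL_1$, and \eqref{eq:J2} shows that $J'$ is the current of
$\{U,U_0\}$ for the charge $Q$ and the density operator $\tilde\rho$.
Apply Theorem \ref{thm:U} and substitute $\zeta=e^{2i\arctan\lambda}$,
cf.\ Appendix \ref{app}. Since
$\tilde\rho_{ac}(\lambda)=(1+\lambda^2)\rho_{ac}(\lambda)$ and
$d\nu=2(1+\lambda^2)^{-1}d\lambda$, we obtain \eqref{eq:LBH}.
\end{proof}

The same substitution carries Corollary \ref{cor:second} over to
$\{H,H_0\}$.

\section{Example}\label{sec:ex}

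The proof of Theorem \ref{thm:U} uses only that $\Omega_\pm$ exist and
have the same range, and that $[U,Q]\in\sL_1$. The following model
displays the telescoping explicitly and shows that these conditions are
weaker than $V\in\sL_1$.

Let $\sH=\ell^2(\dZ,\sh)$ and $(U_0f)(m)=f(m-1)$. Let $U$ first apply a
unitary operator $s$ to $f(0)$ and then apply $U_0$. Let $Q$ and $\rho$
act at every site as fixed bounded operators $q=q^*$ and $r\ge0$, where
$[s,q]\in\sL_1$. Then $\Omega_-$ acts as $s^*$ at the sites $m\le0$,
$\Omega_+$ acts as $s$ at the sites $m>0$, and each is the identity
elsewhere. Hence $S(\zeta)=s^*$. The operator $A=\Omega_-^*Q\Omega_-$ is
a step, equal to $sqs^*$ for $m\le0$ and to $q$ for $m>0$, and $B$ is the
jump $q-sqs^*$ placed at $m=0$. Both sides of \eqref{eq:LB} equal
\[
\tfrac12\tr\bigl(r(q-sqs^*)\bigr).
\]
Here $V\in\sL_1$ only if $s-I\in\sL_1$. If $s$ is the right shift on
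$\sh=\ell^2(\dZ)$, $q$ is the projection onto the non-negative half-line
and $r=I$, then $J=\frac12$ although $\rho=I$. So Corollary
\ref{cor:second}, unlike Theorem \ref{thm:U}, does not extend to the
weaker conditions.

\appendix
\section{Spectral representations}\label{app}

The following facts are part of the spectral theorem, see
\cite[Chapter 7]{BS}. An absolutely continuous unitary operator $M$ is
unitarily equivalent to multiplication by $\zeta$ in a direct integral
\[
L^2(\dT,d\nu,\sh(\zeta))
=\{f\in L^2(\dT,d\nu,\sh):\ f(\zeta)\in\sh(\zeta)\ \text{a.e.}\},
\]
where $\sh(\zeta)$ is a measurable family of closed subspaces, possibly
zero, of a separable Hilbert space $\sh$. Every direct integral over
$(\dT,\nu)$ has this form after a unitary identification of the fibers. A
bounded operator $X$ commuting with $M$ acts as
$(Xf)(\zeta)=X(\zeta)f(\zeta)$, where the measurable family $X(\zeta)$ is
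unique a.e.\ and $\|X(\zeta)\|\le\|X\|$. The map $X\mapsto X(\cdot)$
preserves sums, products, adjoints and positivity. In particular, the
fibers of $|X|$ are $|X(\zeta)|$.

Finally, let $L^2(\dR,d\lambda,\sh(\lambda))$ be a spectral
representation of the absolutely continuous part of $H_0$. Put
$\zeta=(i-\lambda)/(i+\lambda)=e^{2i\arctan\lambda}$, so that
$d\nu=2(1+\lambda^2)^{-1}d\lambda$. Multiplying $f(\lambda)$ by
$\sqrt{(1+\lambda^2)/2}$ and reading the result as a function of $\zeta$
gives a spectral representation of the absolutely continuous part of the
Cayley transform $U_0$. As the factor is scalar, an operator commuting
with $H_0$ has the same fibers in both representations.

\end{document}
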